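# Uniqueness and sharp existence thresholds in the obstacle problem for p-elastic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $p$-elastic energy of graphs with pinned ends lying above an obstacle. For every $p>1$ and every obstacle, we prove that there is at most one critical point, and that it is the global minimizer. No symmetry or smallness is assumed. We also find the optimal pointwise necessary condition and the optimal pointwise sufficient condition for existence. This decides existence for all symmetric obstacles and for all cone obstacles.

## 1. Introduction

Fix $p\in(1,\infty)$ and put
$$\alpha=\frac1p,\qquad \beta=1-\alpha,\qquad g(s)=(1+s^2)^{-1-\beta/2},\qquad G(s)=\int_0^s g,\qquad C_p=\int_{\mathbb R}g .$$
The $p$-elastic energy of the graph of $v$, with curvature $\kappa_v$, is
$$\mathcal E(v)=\int_0^1|\kappa_v|^p\sqrt{1+v'^2}\,dx=\int_0^1|G(v')'|^p\,dx .$$

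An *obstacle* is a function $\psi\in C([0,1])$ with $\psi(0),\psi(1)<0<\max\psi$. It is *symmetric* if $\psi=\psi(1-\cdot)$. It is a *cone with tip at* $x_0\in(0,1)$ if it is affine on $[0,x_0]$ and on $[x_0,1]$. We minimize $\mathcal E$ over
$$M(\psi)=\{v\in W^{2,p}(0,1)\cap W^{1,p}_0(0,1): v\ge\psi\}.$$
A *critical point* is a function $u\in M(\psi)$ with $D\mathcal E(u)(v-u)\ge0$ for all $v\in M(\psi)$. Every minimizer is a critical point. The energy is neither convex nor coercive.

### Known results

For $p=2$ the problem was introduced by Dall'Acqua and Deckelnick [2]. Müller [5] proved nonexistence for high symmetric cones. Miura [4] and Yoshizawa [7] found the exact threshold for symmetric cones, and proved uniqueness, within the class of symmetric functions. Müller [6] obtained a symmetric minimizer in $M(\psi)$ for small symmetric obstacles that increase on $[0,\frac12]$.

Dall'Acqua, Müller, Okabe and Yoshizawa [1] extended these results to all $p$. They proved existence in $M(\psi)$ when $\inf_{M(\psi)}\mathcal E<(C_p/2)^p$, as well as the following theorem.

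> **[1, Theorem 1.5].** Let $\psi$ be a symmetric cone and $h_*=1/(\beta C_p)$. If $\psi(\frac12)<h_*$, then $\mathcal E$ has a unique minimizer among the symmetric functions in $M(\psi)$. If $\psi(\frac12)\ge h_*$, there is no minimizer in $M(\psi)$.

See [8, §2] for a recent survey. Even for $p=2$ and symmetric cones, these results leave two questions open. One is whether the symmetric solution always minimizes in $M(\psi)$, as suspected in [6, §2]. The other is uniqueness in $M(\psi)$, raised at the end of [4].

For general symmetric obstacles and $p=2$, it is noted at the end of [1, §6] that [3, Remark 2.16] suggests a sharp nonexistence result in the symmetric class. The extension to $p\ne2$ is proposed there as a problem.

### New results

**Theorem A.** *Let $p\in(1,\infty)$ and let $\psi$ be any obstacle. If $u$ is a critical point, then*
$$\mathcal E(v)>\mathcal E(u)\qquad\text{for all }v\in M(\psi)\setminus\{u\},$$
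*and every minimizing sequence converges to $u$ in $W^{2,p}(0,1)$. In particular, there is at most one critical point, and it is symmetric if $\psi$ is symmetric.*

To describe when a critical point exists, define for $c\in\mathbb R$
$$H(c)=\int_c^\infty sg(s)\,ds=\frac{(1+c^2)^{-\beta/2}}{\beta},\qquad n(c)=\frac1{H(c)}\int_c^\infty g,\qquad n_*(c)=\max\{n(c),-c\}.$$
The number $1/n(c)$ is the mean of $s$ with respect to $g\,ds$ on $(c,\infty)$. Hence $n$ is a decreasing homeomorphism of $\mathbb R$ onto $(0,\infty)$, and so is $n_*$. The curves
$$c\mapsto\frac{(n(c),1)}{n(c)+n(-c)}\qquad\text{and}\qquad c\mapsto\frac{(n_*(c),1)}{n_*(c)+n_*(-c)}\tag{1}$$
are therefore graphs over $(0,1)$ of symmetric functions, which we call $U$ and $V$ respectively. Both extend continuously by $0$ to the endpoints.

The first curve equals $C_p^{-1}\big(\int_c^\infty g,\,H(c)\big)$ and has slope $c$. Thus $U$ is strictly concave. It is the function $U_0$ of [1], and $U(\frac12)=h_*$.

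**Theorem B.** *Let $p\in(1,\infty)$ and let $\psi$ be an obstacle.*

1. *Every critical point satisfies $u<U$ on $(0,1)$. So $\psi<U$ is necessary for existence.*
2. *If $\psi<V$ on $[0,1]$, a minimizer in $M(\psi)$ exists.*
3. *If $\psi$ is symmetric, a minimizer in $M(\psi)$ exists if and only if $\psi<U$ on $[0,1]$.*
4. *If $\psi$ is a cone with tip at any $x_0\in(0,1)$, a minimizer in $M(\psi)$ exists if and only if $\psi(x_0)<V(x_0)$.*
5. *There is $x_*\in(0,\frac12)$ such that $V=U$ on $[x_*,1-x_*]$ and $V<U$ on the rest of $(0,1)$.*

Parts 3 and 4 show that neither $U$ in part 1 nor $V$ in part 2 can be improved at any point of $(0,1)$.

For the remaining nonsymmetric obstacles, Theorem B does not decide existence, and no single threshold function could. Indeed, take a cone $\psi$ with tip at $x_0<x_*$ and $V(x_0)\le\psi(x_0)<U(x_0)$. It admits no minimizer, whereas the *larger* obstacle $\max\{\psi,\psi(1-\cdot)\}$ does.

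**Method.** As a function of the slope, the energy density of a critical point is concave. We use modifications of this function as weights in Hölder's inequality, adapted to the range of slopes of the competitor. This reduces Theorem A to maximizing a function of two variables.

The estimate with constant weight goes back to [2]. The slope variable is used on a single contact-free arc in [1, §5]. Our comparison of chord slopes is in the spirit of the polar tangential angle of [4].

## 2. The slope as independent variable

We use the following result from [1].

> **[1, Propositions 2.1, 3.1 and 3.6].** A critical point $u$ belongs to $C^2([0,1])$, with $u''<0$ on $(0,1)$ and $u''(0)=u''(1)=0$. Euler's substitution $w=p(-g(u')u'')^{p-1}$ is Lipschitz. Moreover $g(u')w'=m$ a.e., where $m$ is bounded, nonincreasing, and locally constant on $\{u>\psi\}$.

In [1], critical points are defined by a measure-valued equation. The proof of Proposition 2.1 there derives that equation from the variational inequality alone, and the converse implication is immediate.

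Let $u$ be a critical point, and put
$$a=u'(0)>0,\qquad b=-u'(1)>0,\qquad E=\mathcal E(u).$$
Let $\chi:[-b,a]\to[0,1]$ be the inverse of $u'$. The set of *contact slopes* $S=u'(\{u=\psi\})$ is a compact subset of $(-b,a)$. Define $\ell$ on $[-b,a]$ by
$$\ell(u'(x))=|G(u')'(x)|^p .$$
Then $\ell$ is continuous, positive in $(-b,a)$, and zero at both ends. Differentiating $\ell(u')=(w/p)^{p/(p-1)}$ gives
$$\ell'(s)=-\frac{m(\chi(s))}{p-1}\qquad\text{a.e.}$$
Hence **$\ell$ is concave, and it is affine on each component of $[-b,a]\setminus S$.** In particular $S\neq\emptyset$. With $s_1=\max S$ and $s_2=\min S$, there are $k_1,k_2>0$ such that
$$\ell(s)=k_1(a-s)\ \text{ on }[s_1,a],\qquad \ell(s)=k_2(s+b)\ \text{ on }[-b,s_2].\tag{2}$$

Since $-g(u')u''=\ell(u')^\alpha$, the image of Lebesgue measure under $u'$ is
$$d\sigma=g\,\ell^{-\alpha}\,\mathbf 1_{(-b,a)}\,ds .$$
Consequently
$$\big(\chi(c),u(\chi(c))\big)=\int_c^a(1,s)\,d\sigma,\qquad E=\int\ell\,d\sigma=\int_{-b}^a g\ell^\beta\,ds.\tag{3}$$

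The reflection $u\mapsto u(1-\cdot)$, $\psi\mapsto\psi(1-\cdot)$ preserves criticality. It exchanges $a$ and $b$, and replaces $\ell(s)$ by $\ell(-s)$.

## 3. Comparison of arcs

For points with positive first coordinates, write
$$(x_1,y_1)\prec(x_2,y_2)\quad\text{if}\quad y_1<y_2\ \text{ and }\ \frac{y_1}{x_1}<\frac{y_2}{x_2}.$$

**Lemma 1.** *Let $r>\max\{c,0\}$, and let $f_1,f_2\ge0$ have finite moments $(x_i,y_i)=\int_c^\infty(1,s)f_i\,ds$. Suppose $f_1\ge f_2$ on $(c,r)$ and $f_1=0$ on $(r,\infty)$. Then*
$$y_2-y_1\ge r(x_2-x_1).$$
*If also $0<y_1<y_2$, then $(x_1,y_1)\prec(x_2,y_2)$.*

*Proof.* For the first claim, integrate $(s-r)(f_2-f_1)\ge0$. For the second, $0<y_1/x_1<r$ gives
$$\frac{y_1}{x_1}(x_2-x_1)\le\frac{y_1}{rx_1}(y_2-y_1)<y_2-y_1.\qquad\square$$

For $c\in\mathbb R$ and $c<A\le\infty$, define
$$f_{c,A}(s)=g(s)\Big(\frac{A-c}{A-s}\Big)^\alpha\mathbf 1_{(c,A)}(s),\qquad Z(c,A)=\big(X(c,A),Y(c,A)\big)=\int(1,s)f_{c,A}\,ds .$$
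Here and below, the quotient and its reciprocal are read as $1$ when $A=\infty$. We set $Z(c,c)=0$. By (3), $Z(c,A)$ is the chord of an arc along which $\ell$ is affine, with $\ell(c)=1$ and $\ell(A)=0$.

**Lemma 2.** *The map $Z$ is continuous on $\{c\le A\le\infty\}$. For each $c$ there is $A_*(c)\in(\max\{c,0\},\infty]$, with $A_*(c)=\infty$ for $c\ge0$, such that:*

1. *$Y(c,A)<H(c)$ if and only if $A<A_*(c)$.*
2. *$Z(c,A_*(c))=H(c)\,(n_*(c),1)$.*
3. *If $c<A<A'\le A_*(c)$ and at least one of $Y(c,A)$, $Y(c,A')$ is positive, then $Z(c,A)\prec Z(c,A')$.*

*Moreover, there is $c_*>0$ such that $n(c)+c$ has the same sign as $c+c_*$.*

*Proof.* On $[0,\pi]$ define
$$R(\phi)=\cos\phi+\beta\sin^\alpha\!\phi\int_0^\phi\sin^\beta t\,dt .$$
On $(0,\pi)$ its derivative is
$$R'(\phi)=-\alpha\sin\phi+\alpha\beta\cos\phi\,\sin^{-\beta}\!\phi\int_0^\phi\sin^\beta t\,dt .$$
This is clearly negative for $\phi\ge\pi/2$. It is also negative for $\phi<\pi/2$, because then
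$$\cos\phi\int_0^\phi\sin^\beta t\,dt\le\int_0^\phi\sin^\beta t\cos t\,dt=\frac{\sin^{1+\beta}\phi}{1+\beta}.$$
Since $R(\pi/2)>0$ and $R(\pi)=-1$, the function $R$ has a unique zero $\phi_*$, and $\phi_*\in(\pi/2,\pi)$.

Write $c=\tan\gamma$, $A=\tan\Theta$ and $\phi=\Theta-\gamma$, where $-\pi/2<\gamma\le\Theta\le\pi/2$. The substitution $s=\tan\theta$ gives
$$(1+is)g(s)\,ds=\frac{e^{i\theta}\,d\theta}{\cos^\alpha\theta},\qquad \frac{A-c}{A-s}=\frac{\sin\phi\,\cos\theta}{\sin(\Theta-\theta)\cos\gamma}.$$
Using $\int_0^\phi\cos t\,\sin^{-\alpha}t\,dt=\beta^{-1}\sin^\beta\phi$, we obtain
$$X+iY=\frac{e^{i\Theta}\sin^\alpha\phi}{\cos^\alpha\gamma}\int_0^\phi\frac{e^{-it}\,dt}{\sin^\alpha t}=\frac{i\big(e^{i\gamma}-R(\phi)e^{i\Theta}\big)}{\beta\cos^\alpha\gamma}.$$
Since $H(c)=\beta^{-1}\cos^\beta\gamma$, this reads
$$X=\frac{R(\phi)\sin\Theta-\sin\gamma}{\beta\cos^\alpha\gamma},\qquad Y=H(c)-\frac{R(\phi)\cos\Theta}{\beta\cos^\alpha\gamma}.\tag{4}$$
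Continuity follows. Put
$$\Theta_*=\min\{\pi/2,\ \gamma+\phi_*\},\qquad A_*(c)=\tan\Theta_* .$$
Then $\Theta_*>\max\{\gamma,0\}$, and $\Theta_*=\pi/2$ if $\gamma\ge0$. Claim 1 follows from (4).

Taking $\Theta=\pi/2$ in (4) gives $n(c)+c=R(\pi/2-\gamma)/\cos\gamma$. This proves the last assertion, with $c_*=-\cot\phi_*$. If $c\ge-c_*$, then $A_*(c)=\infty$ and $n_*(c)=n(c)$. If $c<-c_*$, then $n_*(c)=-c$, and (4) with $\phi=\phi_*$ gives $Z(c,A_*(c))=H(c)(-c,1)$. This proves claim 2.

Claim 3 is trivial if $Y(c,A)\le0$. Otherwise $A>\max\{c,0\}$. On $(\max\{\gamma,0\},\Theta_*)$, both $R(\Theta-\gamma)$ and $\cos\Theta$ are positive and strictly decreasing in $\Theta$. So $Y(c,A)<Y(c,A')$ by (4), and Lemma 1 applies with $r=A$. $\square$

Next we compare these arcs with an initial piece of a critical point. That piece may contain any number of contact points.

**Lemma 3.** *Let $u$ be a critical point, let $c\in(-b,a)$, and put*
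$$z=(x,y)=\ell(c)^\alpha\big(\chi(c),u(\chi(c))\big).$$

1. *We have $0<y\le Y(c,a)$, $\ y/x\le Y(c,a)/X(c,a)$, and $y<H(c)$.*
2. *If $\ell$ is affine on $[c,a]$, then $z=Z(c,a)$, $\ x/y>n_*(c)$, and $Z(c,A)\prec z$ for $c<A<a$.*
3. *If $a<A\le\infty$ and $\ell(s)\le\ell(c)\frac{A-s}{A-c}$ on $[c,a]$, then $z\prec Z(c,A)$.*
4. *If $\max\{c,0\}<A<a$, then $x\le X(c,A)+\big(y-Y(c,A)\big)/A$.*

*Proof.* By (3), $z$ is the moment vector of
$$f=g\,(\ell(c)/\ell)^\alpha\,\mathbf 1_{(c,a)}=\omega f_{c,a},\qquad \omega(s)=\Big(\frac{\ell(c)(a-s)}{\ell(s)(a-c)}\Big)^\alpha .$$
As $\ell$ is concave and $\ell(a)=0$, the function $\omega$ is nonincreasing on $[c,a)$, with $0<\omega\le1$. Hence for every $r\in[c,a)$,
$$y-rx=\int(s-r)\,\omega f_{c,a}\,ds\le\omega(r)\big(Y(c,a)-rX(c,a)\big).\tag{5}$$

*Claim 1.* We have $y>0$ because $u>0$ in $(0,1)$. The inequality $y\le Y(c,a)$ follows from $\omega\le1$ if $c\ge0$, and from (5) with $r=0$ if $c<0$. Taking $r=Y(c,a)/X(c,a)$ in (5) gives the bound on $y/x$.

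If $c\ge0$, then $y\le Y(c,a)<H(c)$ by Lemma 2. If $c<0$, apply this to the reflected critical point at slope $-c$. It has the same value of $y$, and $H$ is even.

*Claim 2.* Here $\omega=1$, so $z=Z(c,a)$. By claim 1 and Lemma 2(1), $a<A_*(c)$. Lemma 2(3) gives $Z(c,A)\prec z\prec Z(c,A_*(c))$, and Lemma 2(2) then gives $x/y>n_*(c)$.

*Claim 3.* If $A\ge A_*(c)$, then $Y(c,A)\ge H(c)>y$. If $A<A_*(c)$, then $Y(c,A)>Y(c,a)\ge y$ by Lemma 2(3). By hypothesis $f\ge f_{c,A}$ on $(c,a)$, so Lemma 1 applies with $r=a$.

*Claim 4.* On $(c,A)$ we have $f_{c,A}\ge f_{c,a}\ge f$. Apply Lemma 1 with $r=A$. $\square$

## 4. Proof of Theorem A

Fix a critical point $u$, with the notation of Section 2.

### 4.1 A family of weights

For $k\ge0$, let $\bar c(k)$ be the largest maximizer of $\ell(s)+ks$ on $[s_2,s_1]$. Let $\bar d(k)$ be the smallest maximizer of $\ell(s)-ks$ on the same interval.

Both points lie in $S$, because $\ell$ is locally affine off $S$. The function $\bar c$ is nondecreasing, $\bar d$ is nonincreasing, both are right-continuous, and $\bar d(0)\le\bar c(0)$.

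For $\tau=(\tau_1,\tau_2)\in[0,\infty)^2$, put $c=\bar c(\tau_1)$ and $d=\bar d(\tau_2)$, and define
$$L_\tau(s)=\begin{cases}\ell(d)-\tau_2(d-s),& s\le d,\\ \ell(s),& d\le s\le c,\\ \ell(c)-\tau_1(s-c),& s\ge c.\end{cases}\tag{6}$$
If $\tau_1>0$, every $c\in[\bar c(\tau_1-),\bar c(\tau_1)]$ maximizes $\ell(s)+\tau_1s$ on $[s_2,s_1]$. So (6) remains valid with any such $c$. The same applies to $d$.

We also have
$$L_\tau(s)=\max\ell-\int_0^{\tau_1}(s-\bar c(k))_+\,dk-\int_0^{\tau_2}(\bar d(k)-s)_+\,dk.\tag{7}$$
Indeed, both sides agree on $[\bar d(0),\bar c(0)]$. At a point $s\in(\bar c(0),s_1)$ where $\ell$ is differentiable, $\bar c(k)<s$ holds exactly when $k<-\ell'(s)$. Thus both sides have the same derivative a.e. to the right of $\bar c(0)$. The argument to the left of $\bar d(0)$ is the same.

The function $L_\tau$ is positive exactly on an interval $(-B(\tau_2),A(\tau_1))$, where
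$$A(k)=\max_{s\in[s_2,s_1]}\Big(s+\frac{\ell(s)}k\Big),\qquad B(k)=\max_{s\in[s_2,s_1]}\Big(-s+\frac{\ell(s)}k\Big),$$
and $A(0)=B(0)=\infty$. These are decreasing homeomorphisms from $[0,\infty)$ onto $(s_1,\infty]$ and $(-s_2,\infty]$ respectively.

Put $\tau^*=(k_1,k_2)$. By (2), $A(k_1)=a$, $B(k_2)=b$, and $L_{\tau^*}=\ell$ on $[-b,a]$. Define the continuous functions
$$N(\tau)=\int_{\mathbb R}g\,(L_\tau)_+^\beta\,ds>0,\qquad D(\tau)=\int L_\tau\,d\sigma,\qquad F=DN^{-1/\beta}.$$
By (3), $N(\tau^*)=D(\tau^*)=E$, so $F(\tau^*)=E^{-\alpha/\beta}$.

**Lemma 4.** *For each $v\in M(\psi)$ there is a unique $\tau=\tau(v)$ with $A(\tau_1)=\max v'$ and $-B(\tau_2)=\min v'$. It satisfies*
$$\mathcal E(v)^{-\alpha/\beta}\le F(\tau(v)).$$

*Proof.* Let $s\in S$ and $x=\chi(s)$. Then $v(x)\ge\psi(x)=u(x)$, so
$$\int_0^1(v'-s)_+\ge v(x)-sx\ge u(x)-sx=\int_0^1(u'-s)_+>0 .$$
Since $\int v'=\int u'=0$, it follows that also $\int(s-v')_+\ge\int(s-u')_+>0$. In particular $\max v'>s_1$ and $\min v'<s_2$, so $\tau(v)$ is well defined.

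Inserting these inequalities into (7) gives $\int_0^1L_\tau(v')\,dx\le D(\tau)$. Now $L_\tau(v')\ge0$, and $v'$ takes every value in $\{L_\tau>0\}$. With Hölder's inequality we get
$$N(\tau)\le\int_0^1L_\tau(v')^\beta g(v')|v''|\,dx\le\mathcal E(v)^\alpha\Big(\int_0^1L_\tau(v')\,dx\Big)^\beta\le\mathcal E(v)^\alpha D(\tau)^\beta.\tag{8}$$
This is the claim. $\square$

### 4.2 The two-variable problem

**Proposition 5.** *The set $\{F\ge0\}$ is compact, and $\tau^*$ is the only maximum point of $F$ on $[0,\infty)^2$.*

*Proof.* By (7),
$$D(\tau)\le\max\ell-\tau_1\int(s-s_1)_+\,d\sigma-\tau_2\int(s_2-s)_+\,d\sigma,$$
and both integrals are positive. So $\{F\ge0\}$ is compact, and $F$ attains a positive maximum.

Let $\tau$ be any maximum point. Put $L=L_\tau$ and
$$q=\frac{N(\tau)}{D(\tau)}>0,\qquad t=1-q,\qquad d\tilde\sigma=gL^{-\alpha}\mathbf 1_{\{L>0\}}\,ds,\qquad \eta=\tilde\sigma-q\sigma .$$
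Then $\int L\,d\eta=N(\tau)-qD(\tau)=0$.

**Step 1: first-order conditions.** We claim that $d\le c$ in (6) can be chosen so that
$$I_1:=\int(s-c)_+\,d\eta\le0,\qquad I_2:=\int(d-s)_+\,d\eta\le0,\qquad \tau_1I_1=\tau_2I_2=0.\tag{9}$$

For fixed $s$, the function $k\mapsto L_{(k,\tau_2)}(s)$ is Lipschitz and nonincreasing. So the $\beta$-th power of its positive part is locally absolutely continuous. By (7) and Tonelli's theorem, for every $r\ge0$,
$$N(r,\tau_2)=N(0,\tau_2)-\beta\int_0^rK(\bar c(k),A(k))\,dk,$$
where
$$K(c,A)=\ell(c)^{-\alpha}\big(Y(c,A)-cX(c,A)\big).$$
The function $K$ is continuous by Lemma 2. Hence the one-sided derivatives with respect to $\tau_1$ exist at $\tau$. With $c^\pm=\bar c(\tau_1\pm)$ they are
$$\partial_1^\pm N=-\beta\int(s-c^\pm)_+\,d\tilde\sigma,\qquad \partial_1^\pm D=-\int(s-c^\pm)_+\,d\sigma .$$
Left derivatives are considered only if $\tau_1>0$. It follows that
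$$\partial_1^\pm F=q^{-1}N^{-1/\beta}\int(s-c^\pm)_+\,d\eta .$$

If $\tau_1=0$, take $c=c^+$ and use $\partial_1^+F\le0$. If $\tau_1>0$, then $\partial_1^+F\le0\le\partial_1^-F$, and the intermediate value theorem gives $c\in[c^-,c^+]$ with $I_1=0$. Choose $d$ in the same way. Then $d\le\bar d(0)\le\bar c(0)\le c$, and (9) holds.

Now put
$$\xi_1=\eta((c,\infty)),\qquad \xi_2=\eta((-\infty,d)),\qquad y_1=u(\chi(c))>0,\qquad y_2=u(\chi(d))>0 .$$
On $[d,c]$ we have $\eta=t\sigma$. By (6) and (9), the identity $\int L\,d\eta=0$ becomes
$$\ell(c)\xi_1+\ell(d)\xi_2+t\int_d^c\ell\,d\sigma=0.\tag{10}$$

**Step 2: an inequality at each end.** We claim that
$$\begin{aligned}\tau_1\ne k_1&\ \Longrightarrow\ \xi_1\ne0\ \text{ and }\ c<ty_1/\xi_1,\\ \tau_2\ne k_2&\ \Longrightarrow\ \xi_2\ne0\ \text{ and }\ -d<ty_2/\xi_2.\end{aligned}\tag{11}$$
By reflection it suffices to prove the first line. Put $x_1=\chi(c)$ and
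$$(\tilde x,\tilde y)=\int_c^\infty(1,s)\,d\tilde\sigma=\ell(c)^{-\alpha}Z(c,A(\tau_1)).$$

- If $\tau_1<k_1$, then $A(\tau_1)>a$. By (2), $c$ maximizes $\ell(s)+\tau_1s$ on all of $[s_2,a]$, so $\ell\le L$ on $[c,a]$. Lemma 3(3) gives $(x_1,y_1)\prec(\tilde x,\tilde y)$.
- If $\tau_1>k_1$, then $c=s_1$ and $A(\tau_1)<a$. Lemma 3(2) gives $(\tilde x,\tilde y)\prec(x_1,y_1)$.

Let $\varepsilon=\operatorname{sign}(k_1-\tau_1)$ and $r=y_1/x_1$. Strict concavity of $u$ gives $r>c$, and (9) gives $\varepsilon I_1\le0$. By definition,
$$\xi_1=\tilde x-qx_1,\qquad I_1=\tilde y-qy_1-c\xi_1 .$$
The two inequalities contained in $\prec$ therefore yield
$$0<\varepsilon(\tilde y-r\tilde x)=\varepsilon I_1+(c-r)\varepsilon\xi_1\le(c-r)\varepsilon\xi_1,$$
$$0<\varepsilon(\tilde y-y_1)=\varepsilon I_1+\varepsilon(c\xi_1-ty_1)\le\varepsilon(c\xi_1-ty_1).$$
The first shows that $\varepsilon\xi_1<0$. Dividing the second by $\varepsilon\xi_1$ proves (11).

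**Step 3: conclusion.** Suppose first that $\tau_1=k_1$. Then $L=\ell$ on $[c,a]$, so $\eta=t\sigma$ on $(c,\infty)$. Since $I_1=0$, we get $t=0$ and $\xi_1=0$. Now (10) gives $\xi_2=0$, and (11) gives $\tau_2=k_2$. In the same way, $\tau_2=k_2$ implies $\tau_1=k_1$.

It remains to exclude the case $\tau_1\ne k_1$ and $\tau_2\ne k_2$. Adding the two inequalities in (11) and using $c\ge d$ shows that $t\ne0$. Put $\zeta_i=\xi_i/t\neq0$. Then
$$c<\frac{y_1}{\zeta_1},\qquad -d<\frac{y_2}{\zeta_2},\qquad \ell(c)\zeta_1+\ell(d)\zeta_2+\int_d^c\ell\,d\sigma=0.\tag{12}$$
By the last identity, one of $\zeta_1,\zeta_2$ is negative. By reflection we may assume $\zeta_1<0$. Then $d\le c<0$, and the two inequalities give
$$\zeta_1<-\frac{y_1}{|c|},\qquad 0<\zeta_2<\frac{y_2}{|d|}.$$
Since $\ell$ is concave and $\ell(0)>0$, we have $\ell(s)/|s|\le\ell(c)/|c|$ for $d\le s\le c$. Therefore
$$\ell(c)\zeta_1+\ell(d)\zeta_2+\int_d^c\ell\,d\sigma<\frac{\ell(c)}{|c|}\Big(-y_1+y_2+\int_d^c|s|\,d\sigma\Big).$$
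By (3), $y_2-y_1=\int_d^c s\,d\sigma$, so the right side is zero. This contradicts (12). $\square$

### 4.3 Completion of the proof

Lemma 4 and Proposition 5 give, for all $v\in M(\psi)$,
$$\mathcal E(v)^{-\alpha/\beta}\le F(\tau(v))\le F(\tau^*)=E^{-\alpha/\beta}.\tag{13}$$
So $u$ is a minimizer.

**Equality.** Suppose $\mathcal E(v)=E$. Then $\tau(v)=\tau^*$, the range of $v'$ is $[-b,a]$, and equality holds throughout (8).

Let $\Psi$ be a primitive of $g\ell^\beta$ on $[-b,a]$; it is strictly increasing. The first equality in (8) says that the total variation of $\Psi(v')$ equals its oscillation. So $v'$ is monotone. It is nonincreasing, because $v$ is positive somewhere.

The other two equalities say that $|G(v')'|^p$ and $\ell(v')$ are proportional and have the same integral. Thus $-g(v')v''=\ell(v')^\alpha$ a.e. On the interval where $-b<v'<a$, the function $\chi(v')$ therefore has derivative $1$, and it runs from $0$ to $1$. Hence that interval is $(0,1)$ and $\chi(v'(x))=x$. This means $v=u$.

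**Minimizing sequences.** We use the following standard fact, here and in Section 5.

> **(C)** A sequence $v_j\in W^{2,p}\cap W^{1,p}_0$ with bounded energies and uniformly bounded slopes is bounded in $W^{2,p}$. A subsequence converges to some $v$, weakly in $W^{2,p}$ and strongly in $C^1$. Along it, $g(v_j')v_j''\rightharpoonup g(v')v''$ in $L^p$, and so $\mathcal E(v)\le\liminf\mathcal E(v_j)$.

Let $v_j\in M(\psi)$ with $\mathcal E(v_j)\to E$. By (13) and Proposition 5, $\tau(v_j)\to\tau^*$. So the slopes of the $v_j$ are uniformly bounded.

By (C) and uniqueness, $v_j\to u$ in $C^1$ and $g(v_j')v_j''\rightharpoonup g(u')u''$ in $L^p$. The $L^p$ norms converge, so this convergence is strong. Hence $v_j\to u$ in $W^{2,p}$. This proves Theorem A. $\square$

## 5. Proof of Theorem B

**Lemma 6.** *Let $(\nu,W)$ be $(n,U)$ or $(n_*,V)$. Let $x\in(0,1)$, $h>0$ and $c\in\mathbb R$.*

1. *If $x/h\le\nu(c)$ and $(1-x)/h\le\nu(-c)$, then $h\ge W(x)$.*
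2. *If $x/h>\nu(c)$ and $(1-x)/h>\nu(-c)$, then $h<W(x)$.*

*Proof.* By (1) there is $c'$ with $x/W(x)=\nu(c')$ and $(1-x)/W(x)=\nu(-c')$. If either claim failed, then $\nu(c')-\nu(c)$ and $\nu(-c')-\nu(-c)$ would be nonzero and have the same sign. This is impossible, since $\nu$ is decreasing. $\square$

### Part 1

Suppose $u\ge U$ somewhere in $(0,1)$. Then $u-U$ attains a nonnegative maximum at an interior point $x_0$, where $u'(x_0)=U'(x_0)=:c$. By reflection we may assume $c\ge0$. Lemmas 3(1) and 2(3) give
$$\frac{u(x_0)}{x_0}\le\frac{Y(c,a)}{X(c,a)}<\frac{Y(c,\infty)}{X(c,\infty)}=\frac1{n(c)}=\frac{U(x_0)}{x_0},$$
a contradiction.

### Parts 2 and 3

Necessity in part 3 follows from part 1. For existence we first prove an a priori bound.

**Lemma 7.** *Suppose that $\psi<V$, or that $\psi$ is symmetric and $\psi<U$. Then the critical points for the obstacles $\psi-t$, $0\le t<\max\psi$, have uniformly bounded slopes.*

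*Proof.* Suppose not. After a reflection, there are critical points $u_j$ for $\psi-t_j$ with $a_j=u_j'(0)\to\infty$. Let $x_j$ be the first contact point of $u_j$, and put
$$h_j=u_j(x_j),\qquad c_j=u_j'(x_j),\qquad b_j=-u_j'(1),\qquad \lambda_j=\ell_j(c_j)^\alpha .$$
Since $0<h_j\le\psi(x_j)$, the points $x_j$ stay in a compact subset of $(0,1)$. By concavity, $-h_j/(1-x_j)\le c_j\le h_j/x_j$. Along a subsequence, therefore,
$$x_j\to x_0\in(0,1),\qquad h_j\to h\le\psi(x_0),\qquad c_j\to c\in\mathbb R,\qquad b_j\to b\in[-c,\infty].$$

By Lemma 3(2),
$$\lambda_j(x_j,h_j)=Z(c_j,a_j)\to Z(c,\infty)=H(c)(n(c),1).$$
Hence $\lambda_j\to\lambda\in(0,\infty)$, and
$$\lambda h=H(c),\qquad x_0/h=n(c)\le n_*(c).\tag{14}$$

Now apply Lemma 3 to the reflected functions at the slopes $-c_j$, and pass to the limit. Part 1 of that lemma gives $H(-c)=\lambda h\le Y(-c,b)$. So $b\ge A_*(-c)$ by Lemma 2(1). Part 4 gives
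$$\lambda(1-x_0)\le X(-c,B)+\frac{H(c)-Y(-c,B)}B\qquad\text{for }\max\{-c,0\}<B<b.\tag{15}$$
Letting $B\uparrow A_*(-c)$ and using Lemma 2(2), we get $(1-x_0)/h\le n_*(-c)$. By (14) and Lemma 6, $\psi(x_0)\ge h\ge V(x_0)$. This contradicts $\psi<V$.

If $\psi$ is symmetric, then each $u_j$ is symmetric by Theorem A, so $b=\infty$. Letting $B\to\infty$ in (15) gives $(1-x_0)/h\le n(-c)$. By (14) and Lemma 6, $\psi(x_0)\ge U(x_0)$. This contradicts $\psi<U$. $\square$

Let $\psi$ be as in Lemma 7. Let $T$ be the set of $t\in[0,\max\psi)$ for which
$$e(t)=\inf_{M(\psi-t)}\mathcal E$$
is attained. The function $e$ is finite and nonincreasing. We must show that $0\in T$.

*$T$ is nonempty.* Testing with small multiples of $x(1-x)$ shows that $e(t)\to0$ as $t\uparrow\max\psi$. Every admissible $v$ has slope zero somewhere, so $G(\|v'\|_\infty)\le\mathcal E(v)^\alpha$. Once $e(t)<(C_p/2)^p$, minimizing sequences thus have bounded slopes, and (C) gives $t\in T$.

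*The number $t_0=\inf T$ belongs to $T$.* Take $t_j\in T$ with $t_j\to t_0$, and corresponding minimizers $u_j$. Their energies are at most $e(t_0)$, and their slopes are bounded by Lemma 7. By (C), a subsequence converges to a minimizer $u$ in $M(\psi-t_0)$.

*We have $t_0=0$.* Suppose $t_0>0$. By the convergence statement in Theorem A, there is $\delta>0$ such that the functions $v\in M(\psi-t_0)$ with $\mathcal E(v)<e(t_0)+\delta$ have uniformly bounded slopes.

Choose $\varepsilon>0$ with $\mathcal E((1+\varepsilon)u)<e(t_0)+\delta$. The function $u$ is nonnegative and has a positive minimum on $\{\psi\ge0\}$. So $(1+\varepsilon)u\in M(\psi-t)$ for some $t\in(0,t_0)$, and $e(t)<e(t_0)+\delta$. Since $M(\psi-t)\subset M(\psi-t_0)$, minimizing sequences for $e(t)$ have bounded slopes. By (C), $t\in T$, a contradiction.

### Part 4

Let $\psi$ be a cone with tip at $x_0$, and put $h=\psi(x_0)$. By (1), $V(x)/x$ is decreasing and $V(x)/(1-x)$ is increasing. So $h<V(x_0)$ implies $\psi<V$ on $[0,1]$, and part 2 gives a minimizer.

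Conversely, let $u$ be a critical point. On each side of $x_0$, the function $u-\psi$ is nonnegative and strictly concave. The contact set, being nonempty, is therefore $\{x_0\}$. Thus $\ell$ is affine on both sides of $c=u'(x_0)$. Lemma 3(2), applied to $u$ and to its reflection, gives
$$x_0/h>n_*(c),\qquad (1-x_0)/h>n_*(-c).$$
By Lemma 6, $h<V(x_0)$.

### Part 5

Let $c_*$ be as in Lemma 2, and put $x_*=C_p^{-1}\int_{c_*}^\infty g\in(0,\frac12)$. For $|c|\le c_*$, the two points in (1) coincide. So $V=U$ on $[x_*,1-x_*]$.

For $c>c_*$ we have $n_*(c)=n(c)$ and $n_*(-c)>n(-c)$. The second point in (1) then lies on the open segment from the origin to the first. By strict concavity, it lies strictly below the graph of $U$. The case $c<-c_*$ follows by symmetry. This proves Theorem B. $\square$

## 6. A consequence for the gradient flow

For $p=2$, Müller [6, §2] constructs a gradient flow in $M(\psi)$ for initial data of energy less than $C_2^2/4$. He proves that every sequence of times tending to infinity has a subsequence along which the flow converges in $C^1([0,1])$ to a critical point. He obtains full convergence for symmetric cones and symmetric initial data, under a further energy bound.

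By Theorem A there is only one possible limit. So for every obstacle and every initial datum of energy less than $C_2^2/4$, this flow converges in $C^1([0,1])$ to the unique minimizer.

## References

1. A. Dall'Acqua, M. Müller, S. Okabe, K. Yoshizawa, *An obstacle problem for the $p$-elastic energy*, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2202.09893.
2. A. Dall'Acqua, K. Deckelnick, *An obstacle problem for elastic graphs*, SIAM J. Math. Anal. 50 (2018), 119–137.
3. H.-C. Grunau, S. Okabe, *Willmore obstacle problems under Dirichlet boundary conditions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 1415–1462.
4. T. Miura, *Polar tangential angles and free elasticae*, Math. Eng. 3 (2021), Paper No. 034.
5. M. Müller, *An obstacle problem for elastic curves: existence results*, Interfaces Free Bound. 21 (2019), 87–129.
6. M. Müller, *The elastic flow with obstacles: small obstacle results*, Appl. Math. Optim. 84 (2021), suppl. 1, 355–402; arXiv:2010.14112.
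7. K. Yoshizawa, *A remark on elastic graphs with the symmetric cone obstacle*, SIAM J. Math. Anal. 53 (2021), 1857–1885.
8. K. Yoshizawa, *Obstacle problems for the elastic flow and related topics*, arXiv:2512.21802 (2025).
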